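# How Many Outlier-Free Instances Does Constrained Clustering Need?

Claude

*Autonomous unpublished manuscript*

### (Optimal Outlier to Outlier-Free Reductions)

**Abstract.** Jaiswal and Kumar reduced every constrained $k$-median or $k$-means problem with $m$ outliers and $\ell$ labels to $((k+m)\ell/\varepsilon)^{O(m)}$ outlier-free instances, losing a factor $1+\varepsilon$ in the approximation ratio. They asked how far this number can be lowered. We answer the question for black-box reductions. Let $z=1$ for $k$-median and $z=2$ for $k$-means, and let $\kappa=1+k\ell/m$.

- For all parameters, $O\big(\kappa+\kappa^{1-1/z}/(\varepsilon L)\big)^m$ instances suffice, where $L$ is an explicit logarithmic term. For $k\ge2$, this is optimal up to the constant in the base.
- When $k\ell=o(m)$, we determine the base exactly. It is given by an entropy formula, is asymptotic to $(3^z-1)/(\varepsilon\ln(1/\varepsilon))$ for small $\varepsilon$, and equals $1$ precisely when $1+\varepsilon\ge3^z$. We also determine the base when $k\ell=\omega(m)$.
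- In Euclidean and Hamming spaces of any dimension, the exponential dependence on $m$ disappears: $((k\ell+m)/\varepsilon)^{O(k\ell+k/\varepsilon^2)}$ instances suffice.

## 1 Introduction

The $k$-median and $k$-means problems ask for $k$ centers and an assignment of clients to them that minimizes the sum of distances, or of squared distances. A few erroneous clients can dominate either objective. The *outlier* version therefore lets a solution discard up to $m$ clients.

Applications often restrict the clusters as well. A center may have a capacity, a cluster may need a minimum size, or clients may carry labels that must be fairly represented in each cluster. Approximation algorithms for such *constrained* problems are usually designed without outliers.

Jaiswal and Kumar [JK23] showed how to add outliers to any such algorithm. They generate $q$ candidate outlier sets, delete each in turn, and run the outlier-free algorithm on the remaining clients. Their main theorem has $q=((k+m)/\varepsilon)^{O(m)}$, or $q=((k+m)\ell/\varepsilon)^{O(m)}$ with $\ell$ labels. They leave open whether, and by how much, $q$ can be reduced. In this work we give better reductions for their whole class of problems, together with matching lower bounds.

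### 1.1 Preliminaries

We use the model of [JK23]. An instance consists of:

- a set $X$ of $n$ clients and a set $F$ of facilities, in a metric space with distance $D$;
- integers $k,m\ge1$, and an exponent $z\in\{1,2\}$;
- a labelling $\sigma:X\to[\ell]$, where $\ell=1$ in the unlabelled case;
- a predicate $\mathsf{check}$.

A *solution* consists of a set $O$ of at most $m$ outliers, a partition of the other clients (the *inliers*) into possibly empty clusters $X_1,\dots,X_k$, and centers $f_1,\dots,f_k\in F$. For $y\in X_i$ we write $b(y)=D(y,f_i)$. The cost is $V=\sum_y b(y)^z$. The *configuration* of a solution is the list of centers together with the counts $|X_i\cap\sigma^{-1}(l)|$. A solution is feasible if $\mathsf{check}$ accepts its configuration.

Fix $\alpha\ge1$, and let $\mathcal A$ be an $\alpha$-approximation algorithm for the outlier-free problem. A *black-box reduction* knows the whole instance except $\mathsf{check}$, which it accesses through *calls*. A call either runs $\mathcal A$ on a subset of $X$, with the same $F$, $k$ and $\mathsf{check}$, or evaluates $\mathsf{check}$ on one configuration. The configuration of the final answer must have been returned or accepted in some call; this convention costs at most one extra call. The reduction may be adaptive and randomized, and may use unlimited time.

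Let $q^*=q^*(k,\ell,m,\varepsilon)$ be the least worst-case number of calls of a reduction that, for every instance and every such $\mathcal A$, returns an $\alpha(1+\varepsilon)$-approximation with probability at least $1/2$. None of our bounds depends on $\alpha$.

A set $Y$ of at most $m$ clients is **$\varepsilon$-good** for a solution of cost $V$ if $X\setminus Y$ has a clustering with the same configuration and cost at most $(1+\varepsilon)V$. If $Y$ is $\varepsilon$-good for an optimal solution, running $\mathcal A$ on $X\setminus Y$ gives an $\alpha(1+\varepsilon)$-approximation. So a sampler that produces such a set with probability $\rho$ gives a reduction with $\lceil1/\rho\rceil$ calls.

We obtain good sets by *swaps*. In a swap, an outlier $x$ takes the place of an inlier $y$ with the same label, and $y$ becomes an outlier. The configuration is unchanged, and the cost increases by at most
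$$(b(y)+D(x,y))^z-b(y)^z. \tag{1}$$

We write $\mathsf H$ for the binary entropy and $\mathrm{kl}(p\|p')$ for the Kullback–Leibler divergence between Bernoulli distributions, both with natural logarithms. Running times count real arithmetic operations.

### 1.2 Our results

Throughout, put
$$K=k\ell+m,\qquad \kappa=\frac Km,\qquad u=\frac1{\varepsilon\kappa^{1/z}},\qquad L=\min\{m,\ln(2+u)\},$$
$$\Gamma=\kappa\Big(1+\frac uL\Big)=\kappa+\frac{\kappa^{1-1/z}}{\varepsilon L}.$$

**Theorem 1 (Main Theorem).** *There are absolute constants $c_1,c_2>0$ such that the following hold for all $k,\ell,m\ge1$ and $\varepsilon>0$.*

*(a) There is a reduction with at most $(c_2\Gamma)^m$ calls. After polynomial-time preprocessing, it spends $O(n+K)$ time per call outside $\mathcal A$.*

*(b) If $k\ge2$ or $\ell\le m$, then $q^*\ge(c_1\Gamma)^m$.*

The two objectives behave differently. Up to the factor $L$, the optimal base is $\kappa+1/\varepsilon$ for $k$-median and $\kappa+\sqrt\kappa/\varepsilon$ for $k$-means.

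Theorem 1 determines the base only up to a constant. Our second result removes the constant at both ends of the range of $k\ell/m$. For $0<\eta\le1$, define
$$\Phi_\eta(\nu)=(1+\nu)\ln(1+\nu)-\nu\ln\nu-\nu\,\mathsf H(\eta)-\mathsf H(\eta\nu),\qquad \Lambda(\eta)=\max_{0\le\nu\le(1-\eta)/\eta}e^{\Phi_\eta(\nu)}.$$
For $\eta>1$, put $\Lambda(\eta)=1$.

**Theorem 2 (Main Theorem: exact base).**

*(a) Fix $\varepsilon>0$ and let $\eta=\varepsilon/(3^z-1)$. If $m\to\infty$ and $k\ell=o(m)$, then*
$$q^*=(\Lambda(\eta)+o(1))^m .$$

*(b) For all $k,\ell,m$ and $\varepsilon\le1$,*
$$\frac12\binom{k\ell+m-1}{m}\le q^*\le\binom{k\ell+O(m/\varepsilon^z)}{m}.$$
*In particular, $q^*=(1+o(1))^m\binom{k\ell}m$ when $\varepsilon$ is fixed, $m\to\infty$ and $k\ell=\omega(m)$.*

*Both upper bounds are achieved with polynomial time per call.*

We have $\Lambda(\eta)>1$ exactly when $\eta<1$, and $\Lambda(\eta)\sim1/(\eta\ln(1/\eta))$ as $\eta\to0$. For $k$-median, the base is about $1.08$ at loss factor $2$ and about $2.17$ at loss factor $1.2$.

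Thus, in general metrics, every loss factor below $3^z$ needs exponentially many calls, even for $k=1$. Our third result shows that common geometric settings avoid this. A metric is of *negative type* if $\sqrt D$ embeds isometrically into Hilbert space. Euclidean, $\ell_1$, Hamming and tree metrics are all of negative type [DL97].

**Theorem 3.** *For $\varepsilon\le1$ and metrics of negative type, there is a deterministic reduction with $((k\ell+m)/\varepsilon)^{O(k\ell+k/\varepsilon^2)}$ calls and polynomial time per call. At least $\frac12\binom{k\ell+m-1}m$ calls are necessary, even on tree metrics.*

For example, Theorem 3 extends the approximation scheme of [CL19] for Euclidean capacitated clustering to outliers, with overhead polynomial in $m$ for fixed $k$ and $\varepsilon$.

### 1.3 Comparison with earlier work

Outlier to outlier-free reductions were given for Euclidean $k$-means in [BGJK20] and for general metrics in [AISX23]. The latter uses coresets, and [DGI23] extended that approach to capacities and fairness. The closest work is [JK23], whose model we use. We also use its idea of replacing outliers by nearby proxies, and the observation, going back to [BGJK20], that $m$ extra centers give a lower bound on the optimum.

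More recently, Zhang et al. [ZPL+26] reduced $k$-median with outliers to $(k/m+1/\varepsilon)^{O(m)}$ outlier-free instances. Theorem 1 lowers the exponent to exactly $m$ and saves the factor $L$. It also covers both objectives, all constraints and labels, and proves optimality. Theorem 2 identifies the base itself.

Polynomial dependence on $m$ was known for certain direct algorithms. These include the $(3^z+\varepsilon)$-approximations of [GJK20] and the schemes of [ZHF24] for constrained Euclidean $k$-means. Theorem 3 is a reduction, and it applies to both objectives, every facility set and every $\mathsf{check}$.

Several of our tools are standard. The sampling distribution in Section 2 is a form of sensitivity sampling [LS10, FL11]. The prices in Section 4 come from progressive filling, as in lexicographically optimal flows [Meg74]. Section 5 uses the perceptron argument. Entropy formulas for exponential bases, matched by lower bounds that hide a random set, appear in the work of Esmer et al. [EKM+24] on subset minimization. The function $\Phi_\eta$ is a rate–distortion expression in the sense of [CT06].

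### 1.4 Our Techniques

For Theorem 1, we split the clients into $K$ single-label groups. An optimal outlier can be handled in three ways: found by weighted sampling, found by uniform sampling inside its group, or replaced by a random member of its group. An outlier that is hard to find in both of the first two ways is cheap to replace. Balancing the three options gives the base $\Gamma$.

The exact base needs a sharper argument. We split the inliers into blocks, each with a ball around it. Swapping a member of a block with an outlier in its ball at most triples the distance to the center. We can therefore afford to swap an $\eta$ fraction of every block. The difficulty is that the balls overlap arbitrarily, and every cluster must regain exactly as many clients as it loses. We give each ball a price and delete each client with probability equal to the lowest price of a ball containing it. Suitable prices balance all blocks at once. A convexity argument then shows that overlapping balls are no worse than a single ball.

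In metrics of negative type, $O(1/\varepsilon^2)$ clients suffice to describe a center, and a minimum-cost flow then selects the outliers. Finally, our lower bounds hide one cheap configuration among decoys.

## 2 Algorithm

We first form the groups. Add a large constant to the distance between every two clients with different labels; the result is still a metric. On this metric, run a deterministic polynomial-time constant-factor algorithm for unconstrained $K$-median or $K$-means with centers in $X$, such as local search [AGK+04, GT08]. Since $K\ge\ell$, a large enough constant ensures that each client is assigned to a center with its own label.

Let $G_1,\dots,G_K$ be the resulting *groups*, some possibly empty. Let $a(x)$ be the distance from $x$ to the center of its group, and put $A=\sum_xa(x)^z$. For $x\in G_j$, define
$$w(x)=a(x)^z+\frac1{|G_j|}\sum_{y\in G_j}a(y)^z,\qquad p(x)=\frac{w(x)}{2A}.$$
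Then $p$ is a probability distribution. If $A=0$, we let $p$ be uniform.

> **Algorithm 1** (one trial).
> 1. Choose $r,r'\in\{0,\dots,m\}$ uniformly. Abort if $r+r'>m$.
> 2. Draw $r$ clients independently from $p$, and let $Z$ be the set drawn.
> 3. Choose $(\tau_1,\dots,\tau_K)$ uniformly among the nonnegative integer vectors with sum $r'$.
> 4. For each $j$, choose a uniformly random subset $Y_j\subseteq G_j\setminus Z$ of size $\tau_j$. Abort if there is none.
> 5. Run $\mathcal A$ on $X\setminus Y$, where $Y=Z\cup Y_1\cup\dots\cup Y_K$.

The reduction performs $(c_2\Gamma)^m$ independent trials, rounded down, and returns the cheapest feasible solution found.

## 3 Analysis

Fix any solution, with outlier set $O$ and cost $V$. We show that one trial produces an $\varepsilon$-good set with probability at least $O(\Gamma)^{-m}$.

**Claim 1.** *There is an absolute constant $\beta\ge1$ such that $A\le\beta V$. Consequently, $w(x)\le2\beta Vp(x)$ for every $x$.*

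*Proof.* For each cluster and each label present in it, open a center at the client of that cluster and label closest to the cluster's center. Also open a center at each outlier. This uses at most $K$ centers. Every inlier $y$ is within $2b(y)$ of an open center with its own label. The unconstrained optimum is therefore at most $2^zV$. ∎

Let $t_j=|O\cap G_j|$ and $I_j=G_j\setminus O$, and let $V_j=\sum_{y\in I_j}b(y)^z$. For $x\in O\cap G_j$, define
$$s_x=\min\Big\{\frac1{Kp(x)},\frac{|G_j|}{t_j}\Big\},\qquad v_x=\frac{V_j}{t_jV},\qquad \tilde s_x=\frac{s_x}{1+mv_x},$$
with $v_x=0$ if $V=0$. The number $s_x$ measures how hard $x$ is to find. Since $\sum_{x\in O}v_x\le1$,
$$\prod_{x\in O}(1+mv_x)\le e^m. \tag{2}$$

When $s_x\ge2$, the set $I_j$ is nonempty. In that case, let $\Delta_x$ be the average of (1) over $y\in I_j$.

**Claim 2.** *If $s_x\ge2$, then $\Delta_x\le12\beta\varepsilon uV/(m\tilde s_x)$.*

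*Proof.* We have $|I_j|\ge|G_j|/2$. For uniform $y\in I_j$, the inequality $D(x,y)\le a(x)+a(y)$ and Claim 1 give
$$\mathbb E\,D(x,y)^z\le2^zw(x)\le\frac{8\beta V}{Ks_x},\qquad \mathbb E\,b(y)^z\le\frac{2V_j}{|G_j|}\le\frac{2v_xV}{s_x}.$$
For $z=1$, the claim follows from the first bound and $1/K\le\varepsilon u/m$. For $z=2$, Cauchy–Schwarz gives
$$\Delta_x\le\frac V{s_x}\Big(\frac{8\beta}K+8\sqrt{\frac{\beta v_x}K}\Big).$$
Now use $1/K\le\varepsilon u/m$ and $\sqrt{v_x/K}=\sqrt{mv_x}\,\varepsilon u/m\le(1+mv_x)\varepsilon u/(2m)$. ∎

We next choose the outliers that will be replaced by proxies.

**Lemma 1.** *There is a set $O_3\subseteq O$, with $s_x\ge2$ for all $x\in O_3$, such that*
$$\sum_{x\in O_3}\Delta_x\le\frac{\varepsilon V}2,\qquad \prod_{x\in O\setminus O_3}s_x\le O(1+u/L)^m .$$

*Proof.* Put $U=24\beta(2+u)$. Let $h\ge0$ be the largest integer such that at least $h$ outliers satisfy $\tilde s_x\ge\max\{2,Uh/m\}$. Let $O_3$ consist of the $h$ outliers with the largest $\tilde s_x$. Claim 2 gives the first inequality.

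By maximality of $h$, every other outlier has $\tilde s_x<\max\{2,U(h+1)/m\}$. By (2), the product is at most
$$e^m\max\{2,U(h+1)/m\}^{m-h}.$$
If $h=0$, this is $e^m\max\{2,U/m\}^m$. If $h\ge1$, put $\theta=h/m$. Then
$$\Big(\frac{U(h+1)}m\Big)^{1-\theta}\le2U\cdot\theta U^{-\theta}\cdot\theta^{-\theta}\le2U\cdot\frac1{e\ln U}\cdot e^{1/e}\le\frac{2U}{\ln U}.$$
Both $U/m$ and $U/\ln U$ are $O(1+u/L)$. ∎

Split $O\setminus O_3$ into $O_1$, the outliers with $s_x=1/(Kp(x))$, and $O_2$, the rest. Let $\mathcal E$ be the event that all of the following hold:

- $r=|O_1|$ and $Z=O_1$;
- $\tau_j=|(O_2\cup O_3)\cap G_j|$ for every $j$;
- $O_2\subseteq Y$.

**Lemma 2.** *We have $\Pr[\mathcal E]\ge O(\Gamma)^{-m}$. Conditioned on $\mathcal E$, the set $Y$ is $\varepsilon$-good with probability at least $1/2$.*

*Proof.* We use $i!\ge t^ie^{-t}$, valid for all $t>0$. Step 1 chooses the right $r$ and $r'$ with probability $(m+1)^{-2}$. Step 2 then gives $Z=O_1$ with probability
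$$r!\prod_{x\in O_1}p(x)\ge e^{-m}\kappa^{-r}\prod_{x\in O_1}s_x^{-1}.$$
Step 3 chooses among $\binom{K+r'-1}{r'}\le(2K)^{r'}/r'!\le e^m(2\kappa)^{r'}$ vectors. With $e_j=|O_2\cap G_j|$, step 4 includes $O_2$ with probability at least
$$\prod_j\binom{|G_j|}{e_j}^{-1}\ge\prod_je^{-t_j}\Big(\frac{t_j}{|G_j|}\Big)^{e_j}\ge e^{-m}\prod_{x\in O_2}s_x^{-1}.$$
Multiplying these bounds and applying Lemma 1 proves the first assertion.

Now condition on $\mathcal E$. Then $|Y\cap G_j|=t_j$ and $O\setminus Y\subseteq O_3$. In each group, pair $(O\setminus Y)\cap G_j$ with $(Y\setminus O)\cap G_j$ by a uniformly random bijection, and swap each pair.

The conditional distribution is invariant under permutations of $I_j$. Hence, given that $x\in O_3\cap G_j$ is swapped, its partner is uniform in $I_j$. The sum of the nonnegative quantities (1) over all swaps thus has expectation at most $\sum_{x\in O_3}\Delta_x\le\varepsilon V/2$. Markov's inequality completes the proof. ∎

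Applying Lemma 2 to an optimal solution proves Theorem 1(a).

## 4 Extension to the exact base

This section proves the upper bounds in Theorem 2. We begin with some properties of $\Lambda$. For $\pi\in(\eta,1)$ and $\nu=(1-\pi)/\pi$, expanding both sides gives
$$\Phi_\eta(\nu)=\nu\,\mathrm{kl}(\eta\|\pi)+\mathrm{kl}(\eta\nu\|1-\pi). \tag{3}$$
So for $\eta<1$, the function $\Phi_\eta$ is positive inside its interval and zero at the endpoints. The function $\Lambda$ is continuous, because it is the maximum of a continuous function over a continuously varying compact interval.

For the asymptotics, the inequalities $\nu\ln(1+1/\nu)\le1$ and $\mathsf H(\eta)\ge\eta\ln(1/\eta)$ give
$$e^{\Phi_\eta(\nu)}\le e(1+\nu)e^{-\nu\eta\ln(1/\eta)}\le e+\frac1{\eta\ln(1/\eta)}.$$
As $\eta\to0$, the choice $\nu=1/(\eta\ln(1/\eta))$ attains this bound up to a factor $1+o(1)$.

### 4.1 Restricting the candidates

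Fix $\delta\in(0,1]$ and put $M=\lceil\beta m(6/\delta)^z\rceil$. Let $X_{\rm far}$ be the $M$ clients with the largest $a(x)$, or all clients if $n\le M$. Order each set $G_j\setminus X_{\rm far}$ arbitrarily. Call a set *regular* if it meets each $G_j\setminus X_{\rm far}$ in a prefix.

**Lemma 3.** *Every solution has a regular $\delta$-good set.*

*Proof.* Keep $O\cap X_{\rm far}$. In each $G_j\setminus X_{\rm far}$, use swaps to replace the outliers by the prefix of the same size. Every client involved has $a(x)^z\le\beta V/M$, so each swapped pair is at distance at most $2(\beta V/M)^{1/z}$. There are at most $m$ swaps. By Minkowski's inequality, the new cost is at most
$$\big(V^{1/z}+2(m\beta V/M)^{1/z}\big)^z\le(1+\delta/3)^zV\le(1+\delta)V. \qquad ∎$$

There are at most $\binom{M+K+m}m$ regular sets of size at most $m$. Trying all of them with $\delta=\varepsilon$ proves the upper bound in Theorem 2(b).

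### 4.2 Sampling with prices

Suppose now that $k\ell=o(m)$. Suppose also that we know a set $S$ containing $O$, with $|S|\le Cm$ for a constant $C$. Put
$$g=\lfloor(m/(k\ell))^{1/5}\rfloor,\qquad N_0=\lceil Cm/g\rceil,\qquad \psi(p)=\frac{\lfloor gp\rfloor+1}{g+2}\quad(0\le p\le1).$$
Note that $g\to\infty$ and $gk\ell\le m/g^4$. The rounding map $\psi$ is nondecreasing and takes $g+1$ values.

> **Algorithm 2** (one trial).
> 1. Choose $R_1,\dots,R_g$ independently and uniformly among the distances between points of $S$, including $0$.
> 2. Choose uniformly a set of at most $m/g^4$ triples $(c,t,p)$, where $c\in S$, $t\in[g]$ and $p$ is a value of $\psi$.
> 3. For $x\in S$, let $\tilde\pi(x)$ be the least $p$ among the chosen triples with $\sigma(x)=\sigma(c)$ and $D(x,c)\le R_t$. If there is no such triple, let $\tilde\pi(x)=\psi(1)$. Put each $x$ in $Y_0$ independently with probability $\tilde\pi(x)$.
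> 4. Choose uniformly a set $W\subseteq S$ of size at most $2N_0+m/g$. Output $Y_0\triangle W$ if it has size at most $m$.

Steps 1, 2 and 4 have, respectively, $e^{O(g\log m)}$, $e^{O(m\log g/g^4)}$ and $e^{O(m\log g/g)}$ possible outcomes. All three numbers are $e^{o(m)}$.

**Lemma 4.** *Fix $C$ and $\eta\in(0,1)$. For every solution with $O\subseteq S$, Algorithm 2 outputs a $(3^z-1)\eta$-good set with probability at least $\Lambda(\eta)^{-m}e^{-o(m)}$.*

We prove the lemma through four claims. Sort the inliers in $S$ by decreasing $b$. Cut this list into *layers* $S_1,\dots,S_g$ of $N_0$ clients each; the final layers may be short or empty. Let $\rho_t=\max_{y\in S_t}b(y)$, with $\rho_t=0$ if $S_t$ is empty or $t=g+1$. Every client of $S_t$ has $b(y)\ge\rho_{t+1}$, and $S_t$ is full if $\rho_{t+1}>0$. Therefore
$$N_0\sum_{t\ge2}\rho_t^z\le V. \tag{4}$$

A *block* is a nonempty intersection of a layer $S_t$ with $t\ge3$, a cluster, and a label class. The number $J$ of blocks is at most $m/g^4$. For a block $B\subseteq S_t$, choose $c_B\in B$ and define its *ball*
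$$E_B=\{x\in S:\sigma(x)=\sigma(c_B),\ D(x,c_B)\le2\rho_t\}.$$
By the triangle inequality, $B\subseteq E_B$, and every point of $E_B$ is within $3\rho_t$ of the center serving $B$.

**Claim 3.** *Suppose that, for each block $B$, at most $\eta|B|$ of its clients are swapped with outliers in $E_B$, and that all swaps are disjoint. Then the resulting outlier set is $(3^z-1)\eta$-good.*

*Proof.* Each swap in layer $t$ increases the cost by at most $3^z\rho_t^z-\rho_{t+1}^z$. The total increase is at most
$$\eta N_0\sum_{t\ge3}(3^z\rho_t^z-\rho_{t+1}^z)=\eta N_0\Big((3^z-1)\sum_{t\ge3}\rho_t^z+\rho_3^z\Big).$$
Since $\rho_3\le\rho_2$, inequality (4) bounds this by $(3^z-1)\eta V$. ∎

Given *prices* $\pi_B\in[0,1]$ on the blocks, put $\pi(x)=\min\{\pi_B:x\in E_B\}$ for $x\in S$, with $\pi(x)=1$ if $x$ lies in no ball. The *demand* of $B$ is $d_B=\sum_{y\in B}\pi(y)$. Since $B\subseteq E_B$, we have $\pi(y)\le\pi_B$ for all $y\in B$.

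**Claim 4.** *There are prices and numbers $\phi(x,B)\ge0$, for outliers $x$ and blocks $B$, such that:*

1. *$\phi(x,B)>0$ only if $x\in E_B$ and $\pi(x)=\pi_B$;*
2. *$\sum_B\phi(x,B)=1-\pi(x)$ for every outlier $x$;*
3. *$\sum_x\phi(x,B)=d_B$ for every block $B$.*

*Proof.* We raise a common price $\lambda$ from $0$ and freeze blocks along the way. An unfrozen block has price $\lambda$. A frozen block keeps the price at which it was frozen. Demands are continuous in $\lambda$.

For a set $\mathcal W$ of unfrozen blocks, let $N(\mathcal W)$ be the set of outliers that lie in a ball of $\mathcal W$ and in no ball of a frozen block. We maintain the invariant
$$\sum_{B\in\mathcal W}d_B\le(1-\lambda)|N(\mathcal W)|\qquad\text{for every set }\mathcal W\text{ of unfrozen blocks}. \tag{5}$$
It holds initially, because all demands are zero.

Raise $\lambda$ until (5) is tight for some nonempty $\mathcal W$. This happens at $\lambda=1$ at the latest. Give each outlier in $N(\mathcal W)$ a supply of $1-\lambda$. By (5) for the subsets of $\mathcal W$ and the max-flow min-cut theorem, these supplies can meet all demands in $\mathcal W$, using only pairs with $x\in E_B$. By tightness, they are used completely. Record this flow in $\phi$ and freeze $\mathcal W$.

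The outliers in $N(\mathcal W)$ have $\pi(x)=\lambda$. Later price increases do not change $\pi$ on the balls of $\mathcal W$, so these values and the demands in $\mathcal W$ are final. For a set $\mathcal W'$ of remaining blocks, subtract the equality for $\mathcal W$ from (5) for $\mathcal W\cup\mathcal W'$. This shows that (5) still holds after freezing.

Continue until every block is frozen. Any outlier not yet used lies in no ball and has $\pi(x)=1$, so it needs no flow. ∎

Fix these prices. Let $\mathbb P$ be the distribution on subsets of $S$ that includes each $x$ independently with probability $\pi(x)$. We compare it with a distribution $\mathbb Q$, used only in the analysis. Put $\theta(p)=\min\{1,\eta/p\}$, with $\theta(0)=1$. Under $\mathbb Q$, clients act independently as follows:

- a client $y$ in a block $B$ is included with probability $\theta(\pi_B)\pi(y)$;
- a client $y\in S_1\cup S_2$ is included with probability $\pi(y)$;
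- an outlier $x$ is *sent to* block $B$ with probability $\theta(\pi(x))\phi(x,B)$, and is included exactly when it is sent nowhere.

Let $\mathcal G$ be the family of subsets of $S$ within Hamming distance $2N_0+m/g$ of a $(3^z-1)\eta$-good subset of $S$.

**Claim 5.** $\mathbb Q(\mathcal G)\ge1-O(1/g)$.

*Proof.* Let $\xi_B$ count the included clients of $B$, and let $\zeta_B$ count the outliers sent to $B$. Each is a sum of independent indicators. By Claim 4, both have mean
$$\mu_B=\theta(\pi_B)d_B\le\theta(\pi_B)\pi_B|B|\le\eta|B|.$$
Undo some inclusions and some sendings so that both counts become $\min\{\xi_B,\zeta_B,\lfloor\mu_B\rfloor\}$. This changes at most $2+3|\xi_B-\mu_B|+3|\zeta_B-\mu_B|$ clients. Both variances are at most $\mu_B$, so the expected number of changes is at most $2+6\sqrt{\mu_B}$.

Summed over all blocks, the expectation is at most $2J+6\sqrt{J|S|}=O(m/g^2)$. By Markov's inequality, there are at most $m/g$ changes with probability $1-O(1/g)$. Finally, exclude all of $S_1\cup S_2$, which takes at most $2N_0$ further changes. The resulting set is good by Claim 3. ∎

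**Claim 6.** $\mathrm{KL}(\mathbb Q\|\mathbb P)\le m\ln\Lambda(\eta)$.

*Proof.* Both distributions are products, so the divergence is a sum over clients. The following contribute nothing:

- the clients in $S_1\cup S_2$;
- blocks with $\pi_B\le\eta$, and outliers with $\pi(x)\le\eta$, since there $\theta=1$;
- outliers with $\pi(x)=1$, which both distributions always include;
- blocks with $\pi_B=1$, since Claim 4 forces $d_B=0$ for them.

Consider a block with $\eta<\pi_B<1$. The function $p\mapsto\mathrm{kl}(\theta(\pi_B)p\|p)$ is convex and vanishes at $0$. Since $\pi(y)\le\pi_B$ on $B$, the block contributes at most
$$\sum_{y\in B}\frac{\pi(y)}{\pi_B}\,\mathrm{kl}(\eta\|\pi_B)=\sum_{x:\,\phi(x,B)>0}\frac{\phi(x,B)}{\pi(x)}\,\mathrm{kl}(\eta\|\pi(x)).$$
Charge each term on the right to its outlier $x$.

Now take an outlier with $\pi=\pi(x)\in(\eta,1)$, and put $\nu=(1-\pi)/\pi$. By Claim 4, its total charge is $\nu\,\mathrm{kl}(\eta\|\pi)$. Its own contribution is $\mathrm{kl}(\eta\nu\|1-\pi)$. By (3), these add up to $\Phi_\eta(\nu)\le\ln\Lambda(\eta)$. There are at most $m$ outliers. ∎

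*Proof of Lemma 4.* The data-processing inequality gives
$$\mathrm{KL}(\mathbb Q\|\mathbb P)\ge\mathrm{kl}\big(\mathbb Q(\mathcal G)\|\mathbb P(\mathcal G)\big)\ge\mathbb Q(\mathcal G)\ln\frac1{\mathbb P(\mathcal G)}-\ln2.$$
By Claims 5 and 6, $\mathbb P(\mathcal G)\ge\Lambda(\eta)^{-m}e^{-o(m)}$.

With probability $e^{-o(m)}$, step 1 sets each $R_t$ to the largest distance in $S$ not exceeding $2\rho_t$, and step 2 chooses exactly the triples $(c_B,t,\psi(\pi_B))$ for the blocks $B\subseteq S_t$. In that case $\tilde\pi(x)=\psi(\pi(x))$ for all $x\in S$. For every $p\in[0,1]$,
$$\psi(p)\ge\frac g{g+2}\,p,\qquad1-\psi(p)\ge\frac g{g+2}(1-p).$$
Hence $Y_0\in\mathcal G$ with probability at least $e^{-2|S|/g}\,\mathbb P(\mathcal G)$. Step 4 then finds a suitable $W$ with probability $e^{-o(m)}$. ∎

*Proof of the upper bound in Theorem 2(a).* Fix $0<\eta'<\min\{\eta,1\}$. Choose $\delta\in(0,1]$ with $(1+\delta)(1+(3^z-1)\eta')\le1+\varepsilon$, and put $T=\lceil1/\delta\rceil$.

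Apply Lemma 3 to an optimal solution, and let $\tau_j$ be the prefix lengths of the resulting regular set. Guess the numbers $\lfloor\tau_j/T\rfloor$ at random. Their sum is at most $m/T$, and $K\le2m$ for large $m$, so there are at most $(e(2T+1))^{m/T}$ possibilities.

Let $S$ consist of $X_{\rm far}$ and, for each $j$, the first $T(1+\lfloor\tau_j/T\rfloor)$ clients of $G_j\setminus X_{\rm far}$, or all of them if there are fewer. Then $S$ contains the regular set, and $|S|\le M+TK+m=O_\delta(m)$.

Apply Lemma 4, with parameter $\eta'$, to the solution whose outliers form this regular set. The set obtained is $\varepsilon$-good for the optimal solution. Therefore
$$\limsup\,(q^*)^{1/m}\le(e(2T+1))^{1/T}\Lambda(\eta').$$
Let $\delta\to0$, and then let $\eta'$ increase to $\min\{\eta,1\}$. ∎

## 5 Extension to metrics of negative type

Let $\delta\le1/10$. Let $S$ consist of $X_{\rm far}$ and the first $m$ clients of each $G_j\setminus X_{\rm far}$, or all of them if there are fewer. Then $|S|\le M+Km$, and $S$ contains every regular set of size at most $m$.

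**Lemma 5.** *If $D$ is of negative type, the distances within $S$ determine a family of $(2|S|/\delta)^{O(1/\delta^2)}$ efficiently enumerable functions $e:S\to\mathbb R$ with the following property. For every $f\in F$, some $e$ in the family and some constant $\gamma$ satisfy*
$$|e(x)+\gamma-D(x,f)^z|\le O(\delta)\,D(x,f)^z\qquad\text{for all }x\in S.$$

*Proof.* Let $c\in S$ be closest to $f$. Put $r=D(c,f)$ and $r_x=D(x,c)$. For every $x\in S$, we have $r\le D(x,f)$ and $r_x\le2D(x,f)$.

Suppose first that $r=0$, or that no $r_x$ lies in $[\delta r,r/\delta]$. Then the triangle inequality shows that $e(x)=r_x^z$ and $\gamma=r^z$ work. Such a function is specified by $c$ alone.

Otherwise, some number $\tilde r=r_x(1+\delta)^i$, with $x\in S$ and $|i|=O(\delta^{-1}\log\delta^{-1})$, lies in $[r,(1+\delta)r]$. Identify points with their Hilbert space images, placing $c$ at the origin. Then $\|f\|^2=r$, $\|x\|^2=r_x$, and
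$$D(x,f)=r_x+r-2\langle x,f\rangle .$$

Start with $v=0$. While some $x\in S$ has $|\langle x,f-v\rangle|>\delta\sqrt{\tilde r}\,\|x\|$, add $\pm\delta\sqrt{\tilde r}\,x/\|x\|$ to $v$, using the sign of that inner product. Each step decreases $\|f-v\|^2$ by at least $\delta^2\tilde r$, so there are at most $1/\delta^2$ steps. At the end, for every $x\in S$,
$$\big|r_x+\tilde r-2\langle x,v\rangle-D(x,f)\big|\le\delta r+2\delta\sqrt{\tilde rr_x}\le5\delta D(x,f).$$
Take $e(x)=(r_x+\tilde r-2\langle x,v\rangle)^z$ and $\gamma=0$. This function is specified by $c$, $\tilde r$ and at most $1/\delta^2$ signed points of $S$. It can be computed from distances, since $2\langle x,y\rangle=r_x+r_y-D(x,y)$. ∎

*Proof of the upper bound in Theorem 3.* Enumerate all $k$-tuples $(e_1,\dots,e_k)$ from this family. Also enumerate all matrices of nonnegative integers $n_{i,l}$ with sum between $|S|-m$ and $|S|$.

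For each choice, use minimum-cost flow to assign exactly $n_{i,l}$ clients of $S$ with label $l$ to cluster $i$, for all $i$ and $l$. Each client is used at most once, and assigning $x$ to $i$ costs $e_i(x)$. If such an assignment exists, let $Y$ be the unassigned clients of $S$, and run $\mathcal A$ on $X\setminus Y$.

By Lemma 3, some feasible solution of cost at most $1+\delta$ times the optimum has all its outliers in $S$. Consider the choice given by its centers and its counts within $S$. The flow's assignment has estimated cost no larger than that of this solution on $S$. The constants $\gamma$ from Lemma 5 add the same amount to both assignments, because their counts agree. So the true cost on $S$ grows by a factor of at most $1+O(\delta)$.

Keeping the assignment outside $S$ preserves the configuration. Thus $Y$ is $O(\delta)$-good for an optimal solution. Take $\delta$ to be a small constant multiple of $\varepsilon$. The number of choices is at most
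$$(2|S|/\delta)^{O(k/\delta^2)}(|S|+1)^{k\ell}=(K/\varepsilon)^{O(k\ell+k/\varepsilon^2)}. \qquad ∎$$

## 6 Lower bounds

All our lower bounds come from one construction. Fix $\varepsilon'>\varepsilon$ and $R\ge1$, and put $\Delta=(R+2)^z-R^z$. The $n>m$ clients are divided among at most $k$ *sites*. A *cell* is the set of clients with a given site and label. The metric is the shortest-path metric of a graph in which each site has:

- a *near* facility, joined to each client of the site by an edge of length $1$;
- for each subset $P'$ of the site, a *far* facility, joined to $P'$ by edges of length $R$ and to the other clients of the site by edges of length $R+2$;
- a *decoy* facility, joined to the near facility by an edge of length $D_0-1$, where $D_0$ is fixed below.

The near facilities are joined to a common hub by very long edges. Within a site, a client is then at distance $1$ from the near facility and $D_0$ from the decoy. Its distance to each far facility equals the length of the edge between them.

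A *secret* is a pair $(O,P)$ of disjoint client sets with $|O|=m$. It defines a solution with outlier set $O$. In each site, the clients of $P$ go to the far facility for that subset, and the other inliers go to the near facility. The configuration lists the nonempty clusters in a fixed order, padded with empty clusters at a fixed facility.

We use families of secrets that have distinct configurations, at most $k$ nonempty clusters each, and a common value of $|P|$. They then have the common cost
$$V=n-m-|P|+|P|R^z .$$
Choose $D_0>1$ so that $(n-m)D_0^z=\alpha(1+\varepsilon')V$.

Draw a secret uniformly from the family. Let $\mathsf{check}$ accept its configuration. Let it also accept every configuration with $n-m$ clients in which all nonempty clusters have decoy centers, and nothing else.

Say that a set $Y$ of $m$ clients *reveals* the secret if $X\setminus Y$ has a clustering with the secret configuration and cost less than $(1+\varepsilon')V$.

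**Claim 7.** *If $Y$ reveals $(O,P)$, then $Y$ and $O$ have the same number of clients in every cell. If, in addition, $O\cup P$ is a union of cells, then $|O\setminus Y|<\varepsilon'V/\Delta$.*

*Proof.* The long edges rule out assignments between sites, which gives the first assertion. For the second, take $x\in O\setminus Y$. The near facility of its site accepts no client of its label. So $x$ goes to the far facility and pays $(R+2)^z$. Every client of a far facility pays at least $R^z$, and every client of a near facility pays $1$. The total cost is thus at least $V+\Delta|O\setminus Y|$. ∎

**Lemma 6.** *If every fixed $Y$ reveals the secret with probability at most $p^*$, then $q^*\ge1/(2p^*)$.*

*Proof.* Every decoy solution costs at least $\alpha(1+\varepsilon')V$. So a successful reduction must return the secret configuration.

Define $\mathcal A$ as follows. On a set whose size is not $n-m$, it reports infeasibility. On $X\setminus Y$ with $|Y|=m$, it returns an optimal solution if $Y$ reveals the secret. Otherwise, it assigns each client to the decoy of its own site, at cost exactly $\alpha(1+\varepsilon')V$. This is an $\alpha$-approximation algorithm.

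Fix the random bits of a reduction that makes at most $q$ calls. Consider its first $q$ calls when they are answered as though only decoy configurations were feasible. This sequence does not depend on the secret. The real execution follows it until some call either uses a revealing set or tests the secret configuration.

Each call does so with probability at most $p^*$. For a test, this holds because a configuration belongs to at most one secret, and every secret is revealed by its own outlier set. The success probability is therefore at most $qp^*$. ∎

*Proof of the lower bounds in Theorems 2(b) and 3.* Take $k$ sites and $\ell$ labels, with $m+1$ clients in each cell. For each way of distributing $m$ outliers among the $k\ell$ cells, take one secret with those counts and $P=\emptyset$. By Claim 7, each $Y$ reveals at most one of these $\binom{k\ell+m-1}m$ secrets, so Lemma 6 applies. The far facilities are unused, and removing them leaves a tree metric. ∎

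*Proof of the lower bound in Theorem 2(a).* The bound is trivial for $\eta\ge1$. Otherwise, take $\eta'\in(\eta,1)$ and put $\varepsilon'=(3^z-1)\eta'$. Let $\nu\in(0,(1-\eta')/\eta')$ maximize $\Phi_{\eta'}$, and put $N=\lfloor\nu m\rfloor$.

Use one site, one label, $N+m$ clients and $R=1$. Let $O$ be a uniformly random $m$-set, and let $P=X\setminus O$. Then $V=N$ and $\Delta=3^z-1$. By Claim 7, we may take
$$p^*=\binom{N+m}m^{-1}\sum_{i<\eta'N}\binom mi\binom Ni .$$
The summands increase up to $i=mN/(m+N)-O(1)$. For large $m$, this point lies beyond $\eta'N$, because $\eta'<1/(1+\nu)$. Stirling's formula now gives $p^*\le e^{-m\Phi_{\eta'}(\nu)+o(m)}$. Hence $\liminf(q^*)^{1/m}\ge\Lambda(\eta')$. Let $\eta'$ decrease to $\eta$. ∎

*Proof of Theorem 1(b).* Put $\varepsilon'=2\varepsilon$ and
$$K'=\max\{m,\lfloor k/2\rfloor\ell\},\qquad R=(K'/m)^{1/z},\qquad s=\max\{1,\lfloor u/(2L)\rfloor\}.$$
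The hypothesis gives $K/4\le K'\le K$. Also, $s\ge(1+u/L)/5$. If $K'=m$ and $s=1$, then $\Gamma\le20$ and the bound is trivial. We exclude this case.

Take $K'$ *bundles* of $s$ clients each. If $K'>m$, the bundles are the cells of $\lfloor k/2\rfloor$ sites with $\ell$ labels. If $K'=m$, all the bundles together form a single cell.

To draw a secret, choose $m$ bundles uniformly and one uniform client from each. These clients form $O$, and the other clients of the chosen bundles form $P$. Then $O\cup P$ is a union of cells. Distinct secrets have distinct configurations, and each uses at most $k$ nonempty clusters.

We have $V\le2K's$ and $\Delta\ge2R^{z-1}$. Using $K'=mR^z$ and $R\le\kappa^{1/z}$, we get
$$\frac{\varepsilon'V}\Delta\le2\varepsilon msR\le\frac{2ms}u .$$
Let $i$ be the largest integer strictly below $\varepsilon'V/\Delta$. We claim that $s^i\le e^m$. This is clear for $s=1$. If $s\ge2$, then $s\le u/(2L)$, so $i<m/L$. If $L=m$, this forces $i=0$. If $L=\ln(2+u)$, then $s\le u$, and so $s^i\le u^{m/L}\le e^m$.

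By Claim 7, a revealing set $Y$ must meet exactly the chosen bundles when $K'>m$. When $K'=m$, all bundles are chosen. In both cases, the chosen bundles are compatible with $Y$ with probability at most $1/\binom{K'}m$.

The set $Y$ must also contain at least $m-i$ clients of $O$. Given the chosen bundles, a fixed set of $j$ clients lies in $O$ with probability at most $s^{-j}$. A union bound over the subsets of $Y$ shows that we may take
$$p^*=\frac{2^ms^{i-m}}{\binom{K'}m}\le\Big(\frac{2em}{K's}\Big)^m\le\Big(\frac{40e}\Gamma\Big)^m .$$
Lemma 6 completes the proof. ∎

## 7 Conclusion and Open Problems

For $k\ge2$, we have determined the number of calls needed by a black-box outlier to outlier-free reduction up to a factor $2^{O(m)}$, for both objectives and any number of labels. For fixed accuracy, the gap shrinks to $2^{o(m)}$ when $k\ell$ is much smaller or much larger than $m$. In metrics of negative type, the number of calls is polynomial in $m$ for fixed $k$, $\ell$ and $\varepsilon$.

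Some questions remain. We do not know the exact base when $k\ell=\Theta(m)$, and Theorem 1(b) does not cover $k=1$ with $\ell>m$. Our lower bounds concern reductions that work for every $\mathsf{check}$, and some of them use exponentially many facilities. They do not exclude faster algorithms for a particular constraint. It would also be interesting to know whether Theorem 3 extends to the Ulam metric.
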